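\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Critical size of stable alternating hyper-solitons in photorefractive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a cluster of out-of-phase lattice solitons can be before
it may lose stability. For the continuous saturable model with a large lattice
period $T$, we prove that the smallest connected cluster whose alternating state
is linearly unstable has $e^{(\kappa+o(1))T}$ sites. The exponent $\kappa$ is
half the difference between the tunneling actions for diagonal and for adjacent
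sites. Alternating rectangles of any size, including the full lattice, remain
stable, whereas two adjacent lobes of equal sign destabilize every real cluster.
Beyond the critical size there are shapes on which no sign pattern is stable.
Complex phases restore stability on these and on all other sets of sites.
\end{abstract}

\maketitle

A photorefractive crystal illuminated by an interference pattern acts on a probe
beam as a two-dimensional array of waveguides \cite{CLS}. Self-focusing can lock
the probe to one of these guides, and the resulting lattice solitons have been
observed \cite{Fleischer}.

States that occupy several guides are of interest because they can carry an
image. Dipoles were produced experimentally \cite{dipole}, and stable complexes
and trains were found numerically \cite{Karta,Yang}. Salgueiro, Michinel and
Rodas-Verde \cite{SMR} computed clusters with many lobes, which they named
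\emph{hyper-solitons}. From simulations they concluded that such clusters can be
arbitrarily large and are stable whenever the signs of the lobes alternate.

The existence of multi-lobe states can be proved by gluing \cite{MA,CZR}. For
their stability, the alternation rule has been proved in discrete chains, for a
fixed configuration at small coupling or large separation \cite{PKF,PKS}. It is
also known for discrete models that couplings beyond nearest neighbors can change
stability and produce nontrivial phases \cite{Kev}. For continuous lattices,
Ackermann and Weth \cite{AW} proved the instability of positive states with a
fixed number of distant lobes. In one dimension, Bengel and de Rijk \cite{BdR}
obtained instability criteria for multipulses and the stability of periodic pulse
trains. None of these results decides whether the rule survives when a
two-dimensional cluster grows in a fixed lattice.

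In this Letter we answer that question for the continuous model of
Ref.~\cite{SMR} at large period. The rule holds for every connected shape up to a
critical size, and for convex shapes of any size, but it is false in general. We
find the exact exponential order of the critical size and a shape that attains
it.

The proof reduces the stability of a real cluster to the sign of the energy of a
resistor network. The error is small \emph{relative to each link}, however many
links there are, so that many weak links can be compared with a long chain of
strong ones. The conductances are defined as in the capacity approach to
metastability \cite{BGK2} and are estimated with Agmon's metric \cite{Agmon,HS}.
We also use the idea of an effective Hamiltonian for the phases \cite{Aubry,AMS}
and that of a definitizing polynomial \cite{Langer}.

The envelope of the probe obeys
\begin{equation}
i\Psi_z+\Delta\Psi-\frac{\Psi}{1+V+|\Psi|^2}=0,\qquad
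V(\br)=A\cos^2\frac{\pi x}{T}\cos^2\frac{\pi y}{T},
\label{model}
\end{equation}
where $\br=(x,y)$. We fix any $A>0$ and any $\beta\in(-1/a,0)$, with $a=1+A$, and
put $\omega=\beta+1/a$. Stationary states $\Psi=ue^{i\beta z}$ solve
\[
E(u):=-\Delta u+\beta u+\frac{u}{1+V+|u|^2}=0 .
\]
A hyper-soliton on a set $S\subset\Z^2$, finite or not, is a solution with one
lobe at each point $Tj$, $j\in S$. It is constructed after Lemma 3. Small
perturbations $\Psi=(u+v)e^{i\beta z}$ satisfy
\begin{equation}
iv_z=H_uv,\qquad
H_uv=-\Delta v+\beta v+\frac{v}{1+V+|u|^2}
-\frac{2u\,\mathrm{Re}(\bar uv)}{(1+V+|u|^2)^2}.
\label{lin}
\end{equation}
The operator $H_u$ is self-adjoint for the real scalar product
$\ip{v}{w}=\mathrm{Re}\int v\bar w$. For real $u$ we write
$H_u(f_1+if_2)=L_+f_1+iL_-f_2$.

Throughout, $C$ and $c$ are positive constants independent of $T$ and $S$, and $T$
is large. The symbol $\eps$ stands for any bound of the form $Ce^{-cT}$, so it
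absorbs powers of $T$. We call $u$ \emph{stable} if all solutions of
Eq.~(\ref{lin}) satisfy
\begin{equation}
\|v(z)\|_{H^3}\le CT^6(1+|z|)\,\|v(0)\|_{H^3}.
\label{stab}
\end{equation}
This confines the linearized spectrum to the imaginary axis. Linear growth cannot
be excluded, since a change of $\beta$ produces it. We call $u$ \emph{unstable} if
the spectrum of $-iH_u$, acting on $(\mathrm{Re}\,v,\mathrm{Im}\,v)$, contains a
positive number.

Tunneling is governed by the function
\[
W(X)=\beta+\frac1{1+A\cos^2\pi X_1\cos^2\pi X_2}\ \ge\ \omega
\]
and by the distance $\rho$ in the metric $W(X)|dX|^2$. We set
\begin{equation}
d_1=\rho\big(0,(1,0)\big),\qquad d_2=\rho\big(0,(1,1)\big),\qquad
\kappa=\tfrac12(d_2-d_1).
\end{equation}
Let $g(s)=\int_0^s\sqrt{W(t,0)}\,dt$ and $\Phi(X)=(g(X_1),g(X_2))$. Since $W(X)$
is at least as large as both $W(X_1,0)$ and $W(0,X_2)$, we have
\begin{equation}
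\rho(X,Y)\ge|\Phi(X)-\Phi(Y)| .
\label{rho}
\end{equation}
Hence $d_1=g(1)$, and $\rho(j,k)\ge d_1|j-k|$ on $\Z^2$. In particular
$\sqrt2\,d_1\le d_2\le2d_1$, so $\kappa>0$. Two sites are \emph{adjacent}, and
form a \emph{bond}, if $|j-k|=1$. Paths and connectedness refer to bonds.

\stat{Theorem} \emph{For each $\delta>0$ there is $T_0=T_0(A,\beta,\delta)$ such
that the following holds for $T\ge T_0$. Every nonempty $S\subset\Z^2$ and every
sign pattern $\sigma\in\{\pm1\}^S$ give a real hyper-soliton $u_\sigma$.
Moreover:}

\emph{(a) The alternating state, $\sigma_j=(-1)^{j_1+j_2}$, is stable if $S$ is
connected and has at most $e^{(\kappa-\delta)T}$ sites. It is also stable,
whatever the size of $S$, if any two sites $j,k\in S$ are joined within $S$ by a
path of at most $T|j-k|$ bonds.}

\emph{(b) If two adjacent lobes have the same sign, $u_\sigma$ is unstable.}

\emph{(c) If $n\ge e^{(\kappa+\delta)T}$, the alternating state is unstable on the
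connected ``hairpin'' of $4n+5$ sites}
\[
S_n=\{(0,0)\}\cup\{j:\ |j_1-j_2|\in\{1,2\},\ 0\le\min(j_1,j_2)\le n\}.
\]

\emph{(d) Every $S$ carries a stable hyper-soliton with suitable complex phases.
On the hairpins of (c), it is not a constant multiple of a real function.}
\medskip

The second condition in (a) covers all rectangles, strips and half-planes, as well
as $\Z^2$. If $N_c(T)$ is the least size of a connected set with an unstable
alternating state, then (a) and (c) give our main formula,
\begin{equation}
\lim_{T\to\infty}\frac{\ln N_c(T)}{T}=\frac{d_2-d_1}{2}.
\label{main}
\end{equation}
The mechanism can be seen in the hairpin. Its arms are joined by about $n$
out-of-phase bonds in series, with stiffness of order $e^{-d_1T}/n$. They also
face each other through about $n$ diagonal contacts in parallel. These contacts
are in phase, and their stiffness, of order $ne^{-d_2T}$, has the opposite sign.

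We begin the proof with the stationary states. A single lobe is modeled on the
soliton of the uniform medium $V\equiv A$,
\[
-\Delta Q+\beta Q+\frac{Q}{a+Q^2}=0 .
\]
The nonlinearity is asymptotically linear, $\omega>0$ and $\beta<0$. By
Ref.~\cite{BGK} there is therefore a positive, radial, exponentially decaying
solution, with $Q'(r)<0$ for $r>0$, which minimizes $\int|\nabla f|^2$ among the
nonzero $f\in H^1$ with $\int[\beta f^2+\ln(1+f^2/a)]=0$. Let $L_\pm^0$ be its
linearized operators. We need nondegeneracy and the Vakhitov--Kolokolov condition
\cite{VK}. For completeness we verify both, by sign-counting arguments of the type
used in Ref.~\cite{Kwong}.

\stat{Lemma 1} \emph{$L_-^0\ge c$ on $\{Q\}^\perp$, and $L_+^0\ge c$ on
$\{Q,\partial_xQ,\partial_yQ\}^\perp$.}

\pf The first claim holds because $Q>0$ is the ground state of $L_-^0$. Put
$t=Q^2/(a+Q^2)$, a decreasing function of $r$, and $\tau=a\omega\in(0,1)$. Then
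\begin{equation}
L_+^0Q=-\tfrac2a\,t(1-t)Q,\qquad L_+^0(rQ')=\tfrac2a\,(t-\tau)Q .
\label{ids}
\end{equation}
As $Q$ is a minimizer under one constraint, $L_+^0$ has at most one negative
eigenvalue, and by Eq.~(\ref{ids}) it has exactly one. Since $Q'<0$, the operator
is nonnegative on nonradial harmonics, with kernel spanned by $\partial_xQ$ and
$\partial_yQ$. A radial zero mode would change sign exactly once, by Sturm's
theorem, and would be orthogonal to both functions in Eq.~(\ref{ids}). This is
impossible: the ratio $(t-\tau)/[t(1-t)]=(1-\tau)/(1-t)-\tau/t$ is increasing in
$t$, so a combination of those functions changes sign at the same radius and
nowhere else. Thus $L_+^0$ is invertible on radial functions.

Let $w$ and $G$ be the radial decaying solutions of $L_+^0w=-Q$ and
$L_+^0G=\delta_0$, the Dirac mass. Put $m_k=\int wQt^k$ and $n_k=\int GQt^k$.
Pairing with Eq.~(\ref{ids}), and using $\int QrQ'=-\int Q^2$, gives
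\[
m_1>m_2=\tau m_0,\qquad n_2>n_1=\tau n_0 .
\]
The function $G$ is positive near $0$, and it changes sign because $n_1<n_2$. It
has only one zero. Otherwise its restrictions to two outer nodal regions would
span a radial plane on which the form of $L_+^0$ vanishes. If the zero is at
$t=t_*$, then
\[
0<\int GQ(t-t_*)(1-t)=n_1-n_2-t_*(1-\tau)n_0 .
\]
Therefore $w(0)=-n_0>0$. The restriction of $w$ to any component of $\{w>0\}$ is a
negative direction of $L_+^0$, so there is only one component. Hence
$w(t-t_0)\ge0$ for some $t_0\in[0,1)$, and
\[
0<\int wQt(t-t_0)=m_2-t_0m_1\le(1-t_0)m_2 .
\]
It follows that $\ip{(L_+^0)^{-1}Q}{Q}=-m_0<0$. For an operator with one negative
eigenvalue, this inequality gives coercivity on the complement of $Q$ and of the
kernel \cite{Wein}. \done

We shall twice use the following remark. Suppose that a self-adjoint operator $K$
is $\ge\gamma$ on a subspace and $\le-\gamma$ on its orthogonal complement, and
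that the splitting $w=w_++w_-$ preserves its domain. Then
\begin{equation}
\ip{Kw}{w_+-w_-}\ge\gamma\|w\|^2,\qquad\text{so}\qquad\|K^{-1}\|\le1/\gamma .
\label{split}
\end{equation}

\stat{Lemma 2} \emph{There is a positive solution of $E(\varphi)=0$ with the
symmetries of the square and with $\|\varphi-Q\|_{H^2}\le CT^{-2}$. Together with
its first two derivatives it is bounded by $Ce^{-c|\br|}$. If $\int w\varphi=0$,
then}
\begin{equation}
\ip{H_\varphi w}{w}\ge cT^{-2}\|w\|^2+c\int_{|\br|>T/4}|w|^2 .
\label{one}
\end{equation}

\pf The function $V_1=(1+V)^{-1}-a^{-1}$ satisfies $0\le V_1\le C|\br|^2/T^2$.
Thus $\|E(Q)\|\le CT^{-2}$. The linearized operators of $E$ at $Q$ are
$L_\pm^0+V_1+O(T^{-2})$, with the error in the supremum norm. On real functions
with the symmetries of the square, $L_+$ is then $\ge c$ on $\{Q\}^\perp$ and
$\le-c$ on $Q$. By Eq.~(\ref{split}) it has a bounded inverse, and a contraction
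in $H^2$ gives $\varphi$. Outside a fixed disc
$\beta+(1+V+\varphi^2)^{-1}\ge\omega/2$, so the maximum principle and interior
estimates give the decay.

At $\varphi$ we again have $L_\pm\ge L_\pm^0-CT^{-2}$. By Lemma 1 and the
closeness of $\varphi$ to $Q$, we get $L_-\ge c$ on $\{\varphi\}^\perp$ and
$L_+\ge c$ on $\{\varphi,\partial_x\varphi,\partial_y\varphi\}^\perp$. In
particular $\varphi$ is the ground state of $L_-$, hence positive. Differentiating
the equation gives $L_+\partial_x\varphi=\varphi\,\partial_xV/(1+V+\varphi^2)^2$.
This function has norm $O(T^{-2})$, and
\[
T^2\ip{L_+\partial_x\varphi}{\partial_x\varphi}\longrightarrow
-2\pi^2A\int\frac{xQ\,\partial_xQ}{(a+Q^2)^2}>0 .
\]
The same holds for $\partial_y\varphi$, and the mixed term vanishes by parity.
Write a real $f\perp\varphi$ as $\alpha\cdot\nabla\varphi+f'$, with $f'$
orthogonal to $\nabla\varphi$. Then
$\ip{L_+f}{f}\ge cT^{-2}|\alpha|^2+c\|f'\|^2$. Since $\nabla\varphi$ is
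exponentially small for $|\br|>T/4$, Eq.~(\ref{one}) follows. \done

To build clusters, let $p$ be $\varphi$ times a smooth radial cutoff with values
in $[0,1]$, equal to $1$ for $|\br|\le T/8$ and to $0$ for $|\br|\ge T/4$. Put
$q=p/\|p\|$. For phases $\theta=(\theta_j)_{j\in S}$ and real sequences $\xi$,
define
\[
U_\theta=\sum_{j\in S}e^{i\theta_j}p(\br-Tj),\qquad
D\xi=\sum_{j\in S}\xi_je^{i\theta_j}q(\br-Tj),\qquad B=iD .
\]
The maps $D$ and $B$ are isometries from $\ell^2(S)$ into $L^2$, with orthogonal
ranges. They describe changes of the amplitudes and of the phases of the lobes.

\stat{Lemma 3} \emph{Let $\|u-U_\theta\|_\infty\le\eps$, $H=H_u$ and
$K=H+BB^*$. There is $\gamma=cT^{-2}$ such that}
\begin{gather}
H\ge2\gamma\ \text{ on }\ker D^*\cap\ker B^*,\qquad
\|HB\|\le\eps,\qquad\|HD\|\le C,
\label{H}\\
\|K^{-1}\|\le1/\gamma,\qquad D^*K^{-1}D\le-c\gamma,\qquad
\|K^{-1}B-B\|\le\eps .
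\label{K}
\end{gather}

\pf Take a partition $\chi_\infty^2+\sum_{j\in S}\chi_j^2=1$ with gradients
$O(1/T)$, where $\chi_j=1$ within distance $T/4$ of $Tj$ and $\chi_j=0$ beyond
$T/3$. Then
\[
\ip{Hw}{w}=\sum_{\iota\in S\cup\{\infty\}}
\Big(\ip{H\chi_\iota w}{\chi_\iota w}-\int|\nabla\chi_\iota|^2|w|^2\Big).
\]
On the support of $\chi_\infty$ we have $H\ge\omega-\eps$. On that of $\chi_j$,
the operator $H$ differs by $\eps$ from a translated and phase-rotated
$H_\varphi$. If $D^*w=B^*w=0$, then $\chi_jw$ satisfies the constraint of Lemma 2
up to $\eps\|\chi_jw\|$. So Eq.~(\ref{one}) applies with error
$\eps\|\chi_jw\|^2$. The gradient terms are $O(T^{-2})$ and are supported at
distance at least $T/4$ from the occupied sites. They are absorbed by the last
term of Eq.~(\ref{one}) and by the $\chi_\infty$ term. This proves the first
bound.

The lobes have disjoint supports, $H_\varphi(i\varphi)=0$, and
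$\ip{H_\varphi\varphi}{\varphi}\le-c$. These facts give the rest of Eq.~(\ref{H})
and also $D^*HD\le-c$. Consequently $K\ge\gamma$ on $\ker D^*$ and $K\le-\gamma$
on the range of $D$, so Eq.~(\ref{split}) bounds $K^{-1}$. For $w=K^{-1}D\alpha$
the same inequality reads $-\ip{\alpha}{D^*w}\ge\gamma\|w\|^2$, while
$|\alpha|^2=\ip{w}{KD\alpha}\le C\|w\|\,|\alpha|$. This is the second bound in
Eq.~(\ref{K}). The third follows from $KB-B=HB$. \done

We now solve, for any $S$ and $\theta$, the auxiliary equation
\begin{equation}
E(u)+BB^*u=0 .
\label{aux}
\end{equation}
At $u=U_\theta$ its residual is at most $\eps$ in $L^\infty$, and its
linearization $K$ satisfies $\|K^{-1}\|_{L^2\to H^2}\le CT^2$. Following
Ref.~\cite{CT}, conjugate $K$ with the weight
$\exp[-T^{-4}(1+|\br-\br_0|^2)^{1/2}]$. This changes it by $O(T^{-3})$ as a map
$H^2\to L^2$, because $BB^*$ only couples points at distance at most $T/2$. The
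conjugated operator therefore has an inverse with a bound of the same order. The
weight has $L^2$ norm $O(T^4)$, $H^2\subset L^\infty$, and $\br_0$ is arbitrary.
Hence $K$ is invertible on $L^\infty$, with $\|K^{-1}\|\le CT^6$.

By contraction, Eq.~(\ref{aux}) has a unique solution $u_\theta$ with
$\|u_\theta-U_\theta\|_\infty\le T^{-7}$, and in fact
$\|u_\theta-U_\theta\|_\infty\le\eps$. We call $u_\theta$ a \emph{hyper-soliton}
when $B^*u_\theta=0$. It then solves $E(u)=0$, and all its derivatives are bounded
uniformly in $S$ and $T$. If $e^{i\theta_j}=\sigma_j=\pm1$, uniqueness and complex
conjugation show that $u_\theta$ is real, so that $B^*u_\theta=0$. This defines
$u_\sigma$, the only real stationary state within $T^{-7}$ of $U_\theta$.

We turn to stability. The energy $\ip{Hv}{v}$ is indefinite, with a negative
direction at every lobe. However, it can be combined with a second conserved form
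into a nonnegative one. The relevant operator on $\ell^2(S)$ is
$M=B^*K^{-1}B$, which satisfies $\|M-1\|\le\eps$.

\stat{Lemma 4} \emph{A hyper-soliton with $M\ge1$ is stable.}

\pf Put $\psi=Hv$. Both $v$ and $v_z=-i\psi$ solve Eq.~(\ref{lin}), so
\[
\Lambda(v)=\ip{H(i\psi)}{i\psi}-\gamma^5\ip{Hv}{v}
\]
is conserved, first for smooth data and then by density in $H^3$. Decompose
$\psi=D\alpha+B\zeta+\psi'$ orthogonally. Then $i\psi=B\alpha-D\zeta+i\psi'$, and
Eqs.~(\ref{H}) and (\ref{K}) give
\begin{align*}
\ip{H(i\psi)}{i\psi}&\ge\gamma\|\psi'\|^2-C\gamma^{-1}|\zeta|^2-\eps\|\psi\|^2,\\
\ip{K^{-1}\psi}{\psi}&\le-c\gamma|\alpha|^2
+C\gamma^{-3}\big(|\zeta|^2+\|\psi'\|^2\big).
\end{align*}
Let $\xi=B^*v$. From $v=K^{-1}\psi+K^{-1}B\xi$ we obtain
$B^*K^{-1}\psi=-(M-1)\xi$ and
\[
\ip{Hv}{v}=\ip{K^{-1}\psi}{\psi}-\ip{(M-1)\xi}{\xi}.
\]
Since $0\le M-1\le\frac12T^{-20}$ and $|B^*K^{-1}\psi-\zeta|\le\eps\|\psi\|$,
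\[
\ip{(M-1)\xi}{\xi}\ge2T^{20}|(M-1)\xi|^2\ge T^{20}|\zeta|^2-\eps\|\psi\|^2 .
\]
Now $\gamma^5T^{20}\gg\gamma^{-1}$ and $\gamma^2\ll\gamma$, so these inequalities
add up to $\Lambda\ge c\gamma^6\|\psi\|^2$. We also have
$\ip{Hv}{v}\le\|\psi\|^2/\gamma$, whence
$\|\nabla\psi\|^2\le\Lambda+C\|\psi\|^2$. Thus
$\|v_z\|_{H^1}=\|\psi\|_{H^1}\le CT^6\|v(0)\|_{H^3}$ for all $z$. Integrating in
$z$ and using $\|v\|_{H^3}\le C(\|\psi\|_{H^1}+\|v\|_{H^1})$ gives
Eq.~(\ref{stab}). \done

For real states this criterion is also necessary. Working with real functions,
define a symmetric operator $\Sigma$ on $\ell^2(S)$ by
\begin{equation}
\ip{\Sigma\alpha}{\alpha}=\min\{\ip{L_-w}{w}:\ w\in H^1,\ D^*w=\alpha\}.
\label{Sig}
\end{equation}
By Eq.~(\ref{H}), $L_-\ge2\gamma$ on $\ker D^*$ and $\|L_-D\|\le\eps$. So the
minimum exists and $\|\Sigma\|\le\eps$.

\stat{Lemma 5} \emph{The state $u_\sigma$ is stable if $\Sigma\le0$, and unstable
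otherwise.}

\pf The operator $K$ acts as $L_+$ on real parts and as $L_-+DD^*$ on imaginary
parts. The minimizer in Eq.~(\ref{Sig}) satisfies $L_-w=D\Sigma\alpha$, which
gives $M=(1+\Sigma)^{-1}$. If $\Sigma\le0$, Lemma 4 applies.

Otherwise, for $0\le\lambda\le\gamma$, define $\Sigma_\lambda$ by
Eq.~(\ref{Sig}) with $L_-$ replaced by $P_\lambda=L_-+\lambda^2L_+^{-1}$. By
Eq.~(\ref{K}), $P_\lambda\ge\gamma$ on $\ker D^*$, so $\Sigma_\lambda$ is bounded
and norm-continuous in $\lambda$. The top of its spectrum is positive at
$\lambda=0$, while $\Sigma_\gamma\le D^*P_\gamma D\le\eps-c\gamma^3<0$. Hence $0$
is in the spectrum of $\Sigma_\lambda$ for some $\lambda>0$. Take unit vectors
$\alpha_n$ with $\Sigma_\lambda\alpha_n\to0$. The corresponding minimizers $w_n$
satisfy $\|w_n\|\ge1$ and $P_\lambda w_n=D\Sigma_\lambda\alpha_n\to0$. Then
$-\lambda L_+^{-1}w_n+iw_n$ are approximate eigenvectors of $-iH$ for the value
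$\lambda$. \done

The sign of $\Sigma$ depends on effects of very different exponential orders, and
we resolve them with the maximum principle. Fix a small $\mu>0$. From now on
constants may depend on $\mu$, except those in $O(\mu)$ and the rate in
$\|u-U_\theta\|_\infty\le Ce^{-cT}$. For $u=u_\sigma$ write $L_-=-\Delta+W_u$,
where $W_u=\beta+(1+V+u^2)^{-1}$.

Let $I_j$ be the closed disc of radius $R$ about $Tj$, and let $\Omega$ be the
complement of $\bigcup_{j\in S}I_j$. We fix $R=R(\mu)$ so large that
\[
(1-\mu)W(\br/T)\le W_u\le W(\br/T)\quad\text{in }\Omega .
\]
The maximum principle then holds for bounded functions in $\Omega$. On $I_j$ we
have $c\le\sigma_ju\le C$. Let $h_j$ be the bounded continuous function that
equals $|u|$ on $I_j$, vanishes on the other discs, and solves $L_-h_j=0$ in
$\Omega$. It is positive in $\Omega$. For $j\ne k$ in $S$ we define the
\emph{conductance}
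\begin{equation}
J_{jk}=\int_{\partial I_k}|u|\,\partial_\nu h_j ,
\end{equation}
where $\nu$ points into $\Omega$. Green's formula gives $J_{jk}=J_{kj}$.

\stat{Lemma 6} \emph{Uniformly in $S$ and $\sigma$, we have
$0<\partial_\nu h_j\le CJ_{jk}$ on $\partial I_k$, and}
\begin{align}
J_{jk}&\le e^{-(1-O(\mu))T\rho(j,k)}&&\text{for all }j\ne k,\label{up}\\
J_{jk}&\ge e^{-(1+O(\mu))T\rho(j,k)}&&\text{if }|j-k|\le\sqrt2,\label{low}\\
J_{jk}&=(1+o(1))J_*&&\text{if }|j-k|=1,\label{equal}
\end{align}
\emph{where $J_*$ is the conductance of the state with just two adjacent lobes of
opposite sign.}

\pf By Harnack's inequality, the values of $h_j$ on the circle of radius $R+2$
about $Tk$ are mutually comparable. In the annulus between this circle and
$\partial I_k$, compare $h_j$ with radial solutions of $\Delta h=0$ and
$\Delta h=h$ that vanish on $\partial I_k$. This shows that $\partial_\nu h_j$,
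and hence $J_{jk}$, is comparable to those values. The first assertion follows,
and it remains to estimate $h_j$.

Mollify $\rho(j,\cdot)$ on a small fixed scale. The result $\tilde\rho$ satisfies
$|\tilde\rho-\rho(j,\cdot)|\le\mu/4$, $|\nabla\tilde\rho|^2\le(1+\mu)W$ and
$|\Delta\tilde\rho|\le C$. The function
$F=\exp[\mu T/2-(1-\mu)T\tilde\rho(\br/T)]$ obeys
$L_-F\ge[(1-\mu)\mu^2\omega-C/T]F\ge0$ in $\Omega$, and it dominates $h_j$ on
$\partial\Omega$. Therefore
\begin{equation}
h_j(\br)\le\exp\big[\mu T-(1-\mu)T\rho(j,\br/T)\big],
\label{hj}
\end{equation}
which gives Eq.~(\ref{up}).

For Eq.~(\ref{low}), fix for each of the eight displacements a polygon from $j$ to
$k$ that meets $\Z^2$ only at its ends and has length at most $\rho(j,k)+\mu$ in
the metric $W|dX|^2$. Dilate it by $T$. Choose $\ell$ with
$\pi^2/4\ell^2\le\mu\omega$, and remove a piece of length $R+3\ell$ at each end.
Along a side of length $L$, use longitudinal and transverse coordinates
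$0\le s\le L$ and $|s'|\le\ell$. Let $g_1(s)$ be the integral of
$\sqrt{W(\br/T)}$ along the side. This rectangle lies in $\Omega$, and in it
$W_u\le(g_1')^2+C/T$ and $|g_1''|\le C/T$. Hence
\[
\cos\frac{\pi s'}{2\ell}\,\big[e^{-(1+\mu)g_1(s)}-e^{-(1+\mu)g_1(L)}\big]
\]
is a subsolution. It vanishes on three edges and is at most $1$ on the edge $s=0$.
So $h_j$ at the point $(L-1,0)$ is at least $ce^{-(1+\mu)g_1(L)}\min_{s=0}h_j$. A
radial barrier gives $h_j\ge c$ at bounded distance from $I_j$. Harnack's
inequality carries the estimate around each corner, and finally to the circle
about $Tk$, at the cost of a constant each time. This proves Eq.~(\ref{low}).

For Eq.~(\ref{equal}), let $u'$ be the two-lobe state on $\{j,k\}$, and let $h'_k$
be its function attached to $k$. By symmetry its conductance is $J_*$. Take a
cutoff $\chi$ that vanishes within $T/8$ of every point $Tl$ with
$l\in\Z^2\setminus\{j,k\}$, and equals $1$ beyond $T/4$ from these points. Green's
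formula outside $I_j\cup I_k$ gives
\[
\int_{\partial I_k}|u'|\,\partial_\nu h_j-\int_{\partial I_j}|u|\,\partial_\nu h'_k
=\int\chi(W_{u'}-W_u)h_jh'_k+\int\nabla\chi\cdot(h_j\nabla h'_k-h'_k\nabla h_j).
\]
The two terms on the left are $(1+o(1))J_{jk}$ and $(1+o(1))J_*$. On the support
of $\chi$ we have $|W_{u'}-W_u|\le Ce^{-c_0T}$, and everywhere
$\rho(j,\br/T)+\rho(\br/T,k)\ge d_1$. On the support of $\nabla\chi$,
Eq.~(\ref{rho}) improves this last bound to $d_1+c_0$. In both places $c_0>0$ is
independent of $\mu$. By Eq.~(\ref{hj}) and interior gradient estimates, the right
side is at most $e^{-(d_1+c_0-O(\mu))T}$ in modulus. For small $\mu$ this is
$o(J_*)$, by Eq.~(\ref{low}). \done

For finitely supported $\xi$, introduce the signed and unsigned network energies
\[
\mathcal N(\xi)=\sum_{\{j,k\}\subset S}\sigma_j\sigma_kJ_{jk}(\xi_j-\xi_k)^2,
\qquad
\mathcal D(\xi)=\sum_{\{j,k\}\subset S}J_{jk}(\xi_j-\xi_k)^2 .
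\]

\stat{Lemma 7} \emph{If $\mathcal N(\xi)\le0$ for all $\xi$, then $u_\sigma$ is
stable. There is $\eps\le Ce^{-cT}$ such that $u_\sigma$ is unstable whenever
$\mathcal N(\xi)>\eps\mathcal D(\xi)$ for some $\xi$.}

\pf Since $L_-u=0$, the maximum principle and Eq.~(\ref{hj}) give
$u=\sum_j\sigma_jh_j$. Put $w_\xi=\sum_j\sigma_j\xi_jh_j$. For each $k$,
\[
w_\xi-\xi_ku=\sum_{j\ne k}\sigma_j(\xi_j-\xi_k)h_j ,
\]
and the right side vanishes on $I_k$. So $L_-w_\xi$ is a measure carried by the
circles, and for $f\in H^1$,
\begin{equation}
\ip{L_-w_\xi}{f}=-\sum_k\sum_{j\ne k}\sigma_j(\xi_j-\xi_k)
\int_{\partial I_k}f\,\partial_\nu h_j .
\label{flux}
\end{equation}
Taking $f=w_\xi$, which equals $\sigma_k\xi_k|u|$ on $\partial I_k$, yields the
exact identity $\ip{L_-w_\xi}{w_\xi}=\mathcal N(\xi)$. For general $f$ we use
Lemma 6, the trace inequality on each disc, and the Cauchy--Schwarz inequality:
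\[
|\ip{L_-w_\xi}{f}|^2\le C\Big(\sup_k\sum_{j\ne k}J_{jk}\Big)\mathcal D(\xi)\|f\|_{H^1}^2
\le\eps\mathcal D(\xi)\|f\|_{H^1}^2 .
\]
On $\ker D^*$ we have $\ip{L_-f}{f}\ge c\gamma\|f\|_{H^1}^2$. Minimizing over
$w=w_\xi+f$ in Eq.~(\ref{Sig}), we find for $\alpha=D^*w_\xi$ that
\begin{equation}
\mathcal N(\xi)-\eps\mathcal D(\xi)\le\ip{\Sigma\alpha}{\alpha}\le\mathcal N(\xi).
\end{equation}
The matrix of the map $\xi\mapsto\alpha$ has diagonal entries between $c$ and $C$.
By Eq.~(\ref{hj}) its other entries are $O(e^{-cT|j-k|})$. It is therefore
invertible on $\ell^2(S)$, and the vectors $\alpha$ obtained in this way are
dense. Lemma 5 concludes the proof. \done

We can now prove the theorem. Take $\mu$ small compared with $\delta$. Let
$\bar J_m$ be the right side of Eq.~(\ref{up}) for $k-j=m$. Since
$\rho(0,m)\ge d_1|m|$ and $d_2\le2d_1$,
\begin{equation}
\sum_{m\ne0}|m|^3\bar J_m\le e^{-(d_1-O(\mu))T},\quad
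\sum_{|m|>1}|m|^3\bar J_m\le e^{-(d_2-O(\mu))T},\quad
\sum_{|m|>2}\bar J_m\le e^{-(\sqrt5\,d_1-O(\mu))T}.
\label{sums}
\end{equation}

Consider first the alternating states of part (a). Let $\mathcal E(\xi)$ be the
sum of $(\xi_j-\xi_k)^2$ over the bonds of $S$. Every bond is out of phase, so the
bonds contribute at most $-e^{-(d_1+O(\mu))T}\mathcal E$ to $\mathcal N$.

If $S$ is connected and has $N$ sites, then $(\xi_j-\xi_k)^2\le N\mathcal E$ for
every pair, and at most $N$ pairs have a given displacement. The nonadjacent pairs
then contribute at most $N^2e^{-(d_2-O(\mu))T}\mathcal E$. Hence $\mathcal N\le0$
when $N\le e^{(\kappa-\delta)T}$.

Under the second hypothesis, join each pair with displacement $m$ by a path of at
most $T|m|$ bonds, and apply the Cauchy--Schwarz inequality along it. A given bond
lies on at most $CT^2|m|^2$ of these paths. By Eq.~(\ref{sums}), the nonadjacent
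pairs contribute at most $CT^3e^{-(d_2-O(\mu))T}\mathcal E$, and again
$\mathcal N\le0$. Lemma 7 proves (a).

Suppose next, as in (b), that the bond $\{j,k\}$ is in phase. Put
$s_l=\sigma_l(-1)^{l_1+l_2}$, so that a bond is in phase exactly when $s$ changes
across it. Choose a finitely supported $\zeta:\Z^2\to[0,1]$ with
$\zeta_j=\zeta_k=1$, whose squared differences over all bonds of $\Z^2$ sum to at
most $1/2$. A logarithmic cutoff of fixed large radius has this property. Set
$\xi_l=\zeta_l$ where $s_l=s_j$, and $\xi_l=0$ elsewhere.

Then $\xi_j-\xi_k=1$, while across each out-of-phase bond $\xi$ varies no more
than $\zeta$ does. The support of $\xi$ has bounded size, so Eqs.~(\ref{equal})
and (\ref{sums}) give
\[
\mathcal N-\eps\mathcal D\ge\big(1-\tfrac12-o(1)\big)J_*-Ce^{-(d_2-O(\mu))T}>0 .
\]
This proves (b).

For the hairpin of part (c), take $\xi_j=(j_1+j_2)\,\mathrm{sgn}(j_1-j_2)$, the
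signed position along the chain. There are three kinds of pairs. For two sites in
the same arm, with the origin counted in both arms,
$|\xi_j-\xi_k|\le\sqrt2\,|j-k|$. These pairs contribute at most
$Cne^{-(d_1-O(\mu))T}$ to $\mathcal D$.

Sites in different arms are never adjacent. If they have opposite signs, their
distance is therefore at least $\sqrt5$. These pairs contribute at most
$Cn^3e^{-(\sqrt5\,d_1-O(\mu))T}$ to $\mathcal D$.

All remaining pairs are in phase. They include the diagonal contacts between
$(l+1,l)$ and $(l,l+1)$ for $0\le l\le n$, across which $\xi$ changes by
$2(2l+1)$. Using Eq.~(\ref{low}), we obtain
\[
\mathcal N-\eps\mathcal D\ge cn^3e^{-(d_2+O(\mu))T}
-Cn^3e^{-(\sqrt5\,d_1-O(\mu))T}-Cne^{-(d_1-O(\mu))T}.
\]
The second term is negligible because $d_2\le2d_1<\sqrt5\,d_1$. The third is
negligible when $n\ge e^{(\kappa+\delta)T}$. This proves (c), and with it
Eq.~(\ref{main}).

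It remains to free the phases, as in (d). Let $S$ be finite. Then $u_\theta$
decays exponentially by the maximum principle. It depends smoothly on $\theta$ in
$H^2$, by the implicit function theorem and Eq.~(\ref{K}). On the torus of phases
define
\[
\mathcal R(\theta)=\frac12\int\Big[|\nabla u_\theta|^2+\beta|u_\theta|^2
+\ln\Big(1+\frac{|u_\theta|^2}{1+V}\Big)\Big]+\frac12|B^*u_\theta|^2 .
\]
Equation (\ref{aux}) says that this expression is stationary with respect to $u$.
Put $\zeta=B^*u_\theta$, and let $Y$ be the diagonal matrix with entries
$(D^*u_\theta)_j=\|p\|+O(\eps)>0$. Then $\nabla\mathcal R=-Y\zeta$.

At a maximum of $\mathcal R$ we thus have $\zeta=0$, so $u_\theta$ is a
hyper-soliton. Differentiating Eq.~(\ref{aux}) there in a direction $\dot\theta$
gives $H\dot u+B\dot\zeta=0$, where $\dot\zeta=B^*\dot u-Y\dot\theta$. Hence
$K\dot u=BY\dot\theta$ and $\dot\zeta=(M-1)Y\dot\theta$. The Hessian of
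$\mathcal R$ is therefore $-Y(M-1)Y$. It is nonpositive at a maximum, so $M\ge1$
and Lemma 4 applies.

If $S$ is infinite, exhaust it by finite sets and take such a maximizer on each.
Along a subsequence every phase converges, and the states converge locally
uniformly with their derivatives. By uniqueness, the limit is a hyper-soliton
$u_\theta$ on $S$. The operators $B$, $B^*$ and $K+\Delta$ converge strongly, and
the inverses $K^{-1}$ are uniformly bounded, so these also converge strongly. The
inequality $\ip{M\xi}{\xi}\ge|\xi|^2$ passes to the limit for finitely supported
$\xi$, and Lemma 4 applies again.

Finally, $\int u_\theta\,q(\br-Tj)$ has argument $\theta_j$ for any hyper-soliton.
If $u_\theta$ is real up to a constant phase, all the $\theta_j$ thus agree modulo
$\pi$. By uniqueness, $u_\theta$ is then a phase rotation of some $u_\sigma$. On
the hairpins of (c), every $u_\sigma$ is unstable by (b) and (c). This completes
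the proof of the theorem.

The bound (\ref{stab}) also controls the full equation (\ref{model}) over long
distances. The nonlinear remainder is $O(\|v\|_{H^3}^2)$ in $H^3$, uniformly in
$S$. For a perturbation of small initial size $\eta$, Duhamel's formula and a
continuity argument then preserve Eq.~(\ref{stab}), with twice the constant, for
$|z|\le c_T\,\eta^{-1/3}$. Here $c_T$ does not depend on the number of lobes. We
do not claim nonlinear stability for all $z$, which can fail for linearly stable
states with modes of negative energy \cite{KPS}. Our results are also asymptotic
in the period. We have not computed $T_0$, so they do not certify the particular
simulations of Ref.~\cite{SMR}, made at $T=10$.

In conclusion, sign alternation is necessary for the stability of a real
hyper-soliton in a lattice of large period. It is sufficient for all connected
shapes only up to a size $\exp[(d_2-d_1+o(1))T/2]$. Rectangular arrays have no
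size limit, but a long hairpin is unstable for every choice of signs and can be
stabilized by complex phases.

\end{document}
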